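\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ass}[thm]{Assumptions}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Pure spinors and algebraically special Einstein metrics in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
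\maketitle

\begin{abstract}
We determine all five-dimensional Riemannian Einstein metrics whose Weyl tensor is algebraically special along a pure spinor. Nothing is assumed about genericity, symmetry or integrability.

Locally, such a metric carries a closed conformal Killing--Yano $2$-form, or is a warped product over a Hermitian Einstein four-manifold, or is a doubly warped product over two surfaces. The first class comprises the Sasaki--Einstein and Kerr--NUT--(A)dS metrics, and the third contains B\"ohm's metrics. Along the way we obtain a Goldberg--Sachs theorem with an exact list of exceptions.

As an application, an algebraically special Einstein metric on a closed simply connected five-manifold is Sasaki--Einstein, Kerr--de Sitter or of B\"ohm type.
\end{abstract}

\section{Introduction and motivation}
Let $(\mcM,g)$ be a Riemannian five-manifold with Weyl tensor $C$. Every non-zero spinor $\xi$ at a point is pure. It annihilates a totally null $2$-plane $\mcN$ in the complexified tangent space, and this plane determines it up to scale. We say that $C$ is \emph{algebraically special along $\xi$} if
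\begin{equation}\label{special}
C(\mcN^\perp,\mcN^\perp,\mcN,\,\cdot\,)=0\,,
\end{equation}
and that $g$ is \emph{algebraically special} if such a $\xi$ exists at each point. Taghavi-Chabert \cite{TC11,TC12} showed that, for an Einstein metric, \eqref{special} makes $\mcN$ and $\mcN^\perp$ integrable when $C$ is otherwise generic. In \cite{TC17} he conjectured that a weaker conclusion survives without genericity.

In dimension four the corresponding condition says that $W^+$ has a repeated eigenvalue, and there integrability is only the first of three results. Such Einstein metrics are locally Hermitian \cite{PB,AG}. They are half-flat or locally conformally K\"ahler \cite{Der}. Finally, the compact Hermitian ones are K\"ahler--Einstein with two exceptions \cite{LeB}. The purpose of this article is to establish the five-dimensional counterpart of all three. We shall
\begin{itemize}
\item prove that $\mcN$ and $\mcN^\perp$ are integrable unless $C$ is of one of two explicit types, for which a suitable choice of $\xi$ restores integrability;
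\item prove that an Einstein metric is algebraically special if and only if, locally on a dense open set, it has a non-zero closed conformal Killing--Yano $2$-form, or is $\dd r^2+f(r)^2g_4$ with $g_4$ algebraically special, or is $\dd r^2+f_1(r)^2g_2+f_2(r)^2g_2'$ with $g_2,g_2'$ surface metrics of constant curvature;
\item deduce a classification on closed simply connected manifolds.
\end{itemize}
A single algebraic condition on the curvature thus singles out the Sasaki--Einstein metrics together with those of Wang--Ziller \cite{WZ}, Hashimoto--Sakaguchi--Yasui \cite{HSY} and B\"ohm \cite{Boh}. Two features of dimension five shape the argument:
\begin{itemize}
\item The Bianchi identity does not split into chiral halves. Its equations couple the intrinsic torsion to all nine surviving components of $C$.
\item It relates two parts of the torsion algebraically, namely the Lee form of $\mcN$ and the acceleration of the unit vector in $\mcN^\perp$. Differentiating this relation along $\mcN$ gives an algebraic constraint on $C$. This has no four-dimensional analogue, and it drives the classification.
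\end{itemize}
Our results concern positive definite metrics in dimension five. The holomorphic and higher-dimensional settings of \cite{TC17} are not treated.

\paragraph{Structure of the paper:} Section \ref{sec-alg} describes special Weyl tensors, and section \ref{sec-tor} the intrinsic torsion. Section \ref{sec-bia} decomposes the Bianchi identity. In section \ref{sec-geo}, Theorem \ref{thm-GS} is the Goldberg--Sachs theorem and Proposition \ref{prop-key} is the constraint just mentioned. The main results are Theorems \ref{thm-main} and \ref{thm-closed}, and section \ref{sec-rel} compares them with earlier work. One longer computation is carried out in appendix \ref{sec-app}.

\section{Spinor algebra}\label{sec-alg}
We write $\ip{\cdot}{\cdot}$ for the complex bilinear extension of $g$. The curvature convention is $R(U_1,U_2,U_3,U_4)=\ip{R(U_1,U_2)U_4}{U_3}$, and Einstein metrics are normalised by $\mathrm{Ric}=4\kappa g$. Repeated indices are summed.

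\subsection{Null structures}
As $g$ is definite, $\mcN\oplus\bar\mcN$ is the complexification of a hyperplane $H$, whose vectors we call horizontal. The plane $\mcN$ is the $\ii$-eigenspace of an orthogonal complex structure $J$ on $H$, and $\mcN^\perp=\mcN\oplus\C u$ for a unit normal $u$. We orient $H$ by $J$ and identify $2$-forms with skew endomorphisms. Let $Z_1,Z_2$ be a frame of $\mcN$ with $\ip{Z_a}{\bar Z_b}=\delta_{ab}$, and let $\theta^a,\bar\theta^a,\eta$ be the coframe dual to $Z_a,\bar Z_a,u$. The \emph{weight} of a tensor component is the number of its arguments in $\mcN$ minus the number in $\bar\mcN$.

Let $\Lambda$ be the space of tracefree Hermitian endomorphisms of $\mcN$, so that $\ii\Lambda\cong\wedge^-H$. The Pauli matrices $\tau_1,\tau_2,\tau_3$ of the frame form an oriented orthonormal basis of $\Lambda$, and $BB'=B\cdot B'+\ii B\times B'$ for $B,B'\in\Lambda$. For $B\in\End\mcN$ we put $\tilde B=\tr B-B$.

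\subsection{Algebraically special Weyl tensors}
By the first Bianchi identity, \eqref{special} says that the components of $C$ of positive weight vanish. As $C$ is real, it is equivalent to invariance of $C$ under the circle generated by $J$. In particular $C(u,H,H,H)=0$, and $C$ is determined by
\[
E(X,Y):=C(u,X,u,Y)\,,\qquad K:=C|_H\,.
\]
Here $E\in\Lambda$, and the Ricci contraction of $K$ is $-E$. The self-dual Weyl part of $K$ has eigenvalues $w,-\frac w2,-\frac w2$. Its anti-self-dual part is a tracefree symmetric endomorphism $W$ of $\Lambda$. Explicitly, $K(Z_1,Z_2,\bar Z_1,\bar Z_2)=-\frac w2$, and for $X,Y,Z,V\in\mcN$,
\begin{multline}\label{K}
K(X,\bar Y,Z,\bar V)=-\tfrac12W_{ij}\ip{\tau_iX}{\bar Y}\ip{\tau_jZ}{\bar V}-\tfrac w2\ip X{\bar Y}\ip Z{\bar V}\\
+\tfrac12\left(E(X,\bar V)\ip Z{\bar Y}+E(Z,\bar Y)\ip X{\bar V}\right).
\end{multline}
We always choose the frame so that $E=\eps\tau_3$. When $\eps\ne0$ we put $x:=w/2\eps$. With
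\[
v:=W_{33}\,,\qquad\psi_1:=-\tfrac12(W_{13}+\ii W_{23})\,,\qquad\psi_0:=\tfrac12(W_{22}-W_{11})-\ii W_{12}\,,
\]
the components of \eqref{K} are, up to symmetry and conjugation,
\begin{gather*}
K_{1\bar11\bar1}=\eps-\tfrac{v+w}2\,,\quad K_{2\bar22\bar2}=-\eps-\tfrac{v+w}2\,,\quad K_{1\bar12\bar2}=\tfrac{v-w}2\,,\quad K_{1\bar22\bar1}=\tfrac v2\,,\\
K_{1\bar11\bar2}=-K_{1\bar22\bar2}=\psi_1\,,\qquad K_{1\bar21\bar2}=\psi_0\,.
\end{gather*}
Exchanging $Z_1$ and $Z_2$ sends $(\eps,x,\psi_0,\psi_1)$ to $(-\eps,-x,\bar\psi_0,-\bar\psi_1)$.

\begin{defn}
The tensor $C$ is of \emph{half-flat type} if $\eps=w=0$. It is of \emph{Kerr type} if $\eps\neq0$, $\psi_0=\psi_1=0$ and $vw=4\eps^2$, that is, if $W$ equals
\[
W^\circ:=\tfrac\eps x\operatorname{diag}(-1,-1,2)\,.
\]
It is of \emph{Schwarzschild type} if it is of Kerr type and $x^2=1$.
\end{defn}

If $C$ is of Schwarzschild type with $x=1$, let $P$ be the real plane underlying $Z_2$. Then $C$ acts on $\wedge^2P$, $P\wedge P^\perp$ and $\wedge^2P^\perp$ by the scalars $3\eps$, $-\eps$ and $\eps$ respectively.

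\section{Decomposition of the intrinsic torsion}\label{sec-tor}
Let $g$ be Einstein and algebraically special along a smooth spinor field. With $\varepsilon_{12}=-\varepsilon_{21}=1$, write
\[
\nabla u=\pi^aZ_a+\bar\pi^a\bar Z_a\,,\qquad\nabla Z_b=\omega^a_bZ_a+\varepsilon_{ab}\bar\beta\bar Z_a-\bar\pi^bu\,.
\]
The structure equations are
\begin{align}
&\dd\theta^a=-\omega^a_b\wedge\theta^b-\varepsilon_{ab}\beta\wedge\bar\theta^b-\pi^a\wedge\eta\,,\qquad\dd\eta=\pi^a\wedge\bar\theta^a+\bar\pi^a\wedge\theta^a\,,\label{S0}\\
&\dd\pi^a+\omega^a_b\wedge\pi^b+\varepsilon_{ab}\beta\wedge\bar\pi^b=(\kappa+E)^a_b\,\theta^b\wedge\eta\,,\label{S1}\\
&\dd\beta+\omega^a_a\wedge\beta-\pi^1\wedge\pi^2=(\kappa-\tfrac w2)\,\theta^1\wedge\theta^2\,,\label{S2}\\
&\dd\omega^1_2+(\omega^1_1-\omega^2_2)\wedge\omega^1_2-\pi^1\wedge\bar\pi^2=\kappa\,\theta^1\wedge\bar\theta^2-K_{c\bar d2\bar1}\,\theta^c\wedge\bar\theta^d\,.\label{S3}
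\end{align}
We omit the equations for $\omega^1_1$ and $\omega^2_2$, which will not be needed. The intrinsic torsion is the pair $(\pi^a,\beta)$. Put $\alpha:=\nabla_uu$, $\Sigma:=\nabla u|_H$, $\alpha_a:=\ip\alpha{Z_a}$ and $T_{ab}:=\ip{\Sigma Z_a}{Z_b}$. Then
\begin{equation}\label{torsion}
\pi^a=S^a_b\theta^b+\bar T_{ba}\bar\theta^b+\bar\alpha_a\eta\,,\qquad\bar\beta=A_b\theta^b+j\eta+\Ups_1\bar\theta^2-\Ups_2\bar\theta^1\,.
\end{equation}
This defines $S$, $A$, $j$ and a real horizontal vector $\Ups$ with $\Ups_a=\ip\Ups{Z_a}$. We write $\alpha',\Ups'$ for the components of $\alpha,\Ups$ in $\mcN$, and
\[
S=\begin{pmatrix}s_1&p\\q&s_2\end{pmatrix}=\vartheta+\ii t+\sigma+\ii\nu\,,\qquad\vartheta,t\in\R\,,\quad\sigma,\nu\in\Lambda\,.
\]
By \eqref{S0}, $\mcN$ is integrable and co-integrable (i.e.\ $\mcN^\perp$ is integrable too) if and only if $A=T=j=0$.

Let $D$ be the projection of $\nabla$ to $H$, as well as the induced connections on $\mcN$ and $\Lambda$. A dot denotes $D_u$. For horizontal $X$, the identity $R(X,u)u=(\kappa+E)X$ reads
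\begin{equation}\label{Ric}
D_X\alpha=\dot\Sigma X+\Sigma^2X+\ip\alpha X\alpha+(\kappa+E)X\,.
\end{equation}

\begin{lem}\label{lem-hol}
If $A=T=j=0$, then
\[
\ip{D_{Z_a}\alpha}{Z_b}=\alpha_a\alpha_b\,,\qquad\ip{D_{Z_a}\Ups}{Z_b}=\Ups_a\Ups_b\,,\qquad\dot\Ups'=\tilde S(\alpha'-\Ups')\,.
\]
\end{lem}
\begin{proof}
Both $\Sigma$ and $\dot\Sigma$ preserve $\mcN$, so the first equation follows from \eqref{Ric}. Next, $\beta=\det(\Ups',\theta)$. By \eqref{S0}, equation \eqref{S2} becomes
\[
\det(D\Ups'\wedge\theta)+\beta\wedge\bar\Ups_b\bar\theta^b+\eta\wedge\det(\Ups'-\alpha',S\theta)=(\kappa-\tfrac w2+\det S)\,\theta^1\wedge\theta^2\,.
\]
The terms in $\theta\wedge\bar\theta$ and in $\eta\wedge\theta$ give the other two equations.
\end{proof}

\section{Decomposition of the Bianchi identity}\label{sec-bia}
\begin{ass}
Finitely many times, we shall pass to an open set on which a given tensor vanishes either identically or nowhere. The union of the sets so obtained is dense. In particular, the frame can be chosen smoothly.
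\end{ass}

For horizontal vectors, put
\[
L(X,Y,Z,V):=K(X,Y,Z,V)-\ip XZE(Y,V)+\ip XVE(Y,Z)\,.
\]
Then $(\nabla_XC)(u,Y,Z,V)=-L(\Sigma X,Y,Z,V)$ and $(\nabla_uC)(u,Y,Z,V)=-L(\alpha,Y,Z,V)$. Since $g$ is Einstein, $C$ satisfies the second Bianchi identity. With $\mathfrak S$ the cyclic sum over $X,Y,Z$, this is the system
\begin{align}
\mathfrak S\,(D_XK)(Y,Z,U,V)&=0\,,\tag{B1}\label{B1}\\
\mathfrak S\,L(\Sigma X,V,Y,Z)&=0\,,\tag{B2}\label{B2}\\
\dot K(Y,Z,U,V)&=L(\Sigma Z,Y,U,V)-L(\Sigma Y,Z,U,V)\,,\tag{B3}\label{B3}\\
(D_YE)(Z,V)-(D_ZE)(Y,V)&=-L(\alpha,V,Y,Z)\,.\tag{B4}\label{B4}
\end{align}
We examine it weight by weight. Differentiating the vanishing components of $K$ and $E$ gives
\begin{equation}\label{DK}
(DK)(Z_c,\bar Z_d,Z_1,Z_2)=(\tfrac32w\delta_{cd}-E_{c\bar d})\bar\beta\,,\qquad(DE)(Z_1,Z_2)=-2\eps\bar\beta\,,
\end{equation}
while $(DE)(Z_1,Z_1)$, $(DE)(Z_2,Z_2)$ and $(DK)(Z_1,Z_2,Z_1,Z_2)$ vanish.

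\subsection{Weights three and two}
\begin{lem}\label{lem-w2}
Suppose $C$ is not of half-flat type. Then $A=j=0$. If $T\ne0$, then, after possibly exchanging $Z_1$ and $Z_2$,
\[
v=w=2\eps\ne0\,,\qquad\psi_1=0\,,\qquad T_{12}=T_{22}=\psi_0T_{11}=0\,.
\]
\end{lem}
\begin{proof}
By \eqref{DK}, equation \eqref{B4} on $(Z_1,Z_2,Z_c)$ gives $\eps A=0$. If $\eps=0$, then \eqref{B1} on $(Z_1,Z_2,\bar Z_d,Z_1,Z_2)$ gives $wA=0$. So $A=0$.

Equation \eqref{B3} on $(Z_c,\bar Z_d,Z_1,Z_2)$ gives
\begin{equation}\label{w2a}
\begin{aligned}
(w-2\eps)T_{11}&=0\,,&(w+2\eps)T_{12}&=-(3w-2\eps)j\,,\\
(w+2\eps)T_{22}&=0\,,&(w-2\eps)T_{21}&=(3w+2\eps)j\,.
\end{aligned}
\end{equation}
Equation \eqref{B2} with $(X,Y,Z,V)=(Z_1,Z_2,\bar Z_d,Z_c)$ gives
\begin{equation}\label{w2b}
T_{2a}K_{c\bar a1\bar d}-T_{1a}K_{c\bar a2\bar d}=(T_{12}-T_{21})E_{c\bar d}\,.
\end{equation}
The trace of \eqref{w2b} is $(w+2\eps)T_{12}=(w-2\eps)T_{21}$, whence $wj=0$. If $w=0$, then $T_{11}=T_{22}=0$ and $T_{12}=-T_{21}=j$, and \eqref{w2b} with $c=d=1$ reads $3\eps j=0$. So $j=0$ in all cases.

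If $T\neq0$, then by \eqref{w2a} we may assume $w=2\eps$ and $T_{12}=T_{22}=0$. Now \eqref{w2b} gives
\[
\tfrac{w-v}2T_{21}-\bar\psi_1T_{11}=0\,,\qquad\psi_1T_{21}+\tfrac{w-v}2T_{11}=0\,,\qquad\bar\psi_1T_{21}-\bar\psi_0T_{11}=0\,.
\]
The first two equations have determinant $\frac14(w-v)^2+|\psi_1|^2$, which must therefore vanish.
\end{proof}

\subsection{Weight one}
\begin{lem}\label{lem-w1}
If $A=0$, then
\begin{align}
2\eps\Ups_1&=(\eps-\tfrac w2)\alpha_1\,,&2\eps\Ups_2&=(\eps+\tfrac w2)\alpha_2\,,\label{Ups}\\
Z_1w&=(3w-2\eps)\Ups_1\,,&Z_2w&=(3w+2\eps)\Ups_2\,,\label{dw}\\
Z_1\eps&=(2\eps-\tfrac{v+w}2)\alpha_1+\psi_1\alpha_2\,,&Z_2\eps&=(2\eps+\tfrac{v+w}2)\alpha_2+\bar\psi_1\alpha_1\,,\label{de}\\
2\eps\,\omega^2_1(Z_1)&=\psi_1\alpha_1+\psi_0\alpha_2\,,&2\eps\,\omega^2_1(Z_2)&=(\tfrac v2-\eps)\alpha_1-\psi_1\alpha_2\,,\label{om1}\\
-2\eps\,\omega^1_2(Z_1)&=(\tfrac v2+\eps)\alpha_2+\bar\psi_1\alpha_1\,,&-2\eps\,\omega^1_2(Z_2)&=\bar\psi_0\alpha_1-\bar\psi_1\alpha_2\,.\label{om2}
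\end{align}
\end{lem}
\begin{proof}
Equation \eqref{B4} on $(Z_a,\bar Z_c,Z_b)$ reads
\[
(D_{Z_a}E)(Z_b,\bar Z_c)=(D_{\bar Z_c}E)(Z_a,Z_b)+K_{b\bar da\bar c}\,\alpha_d+\alpha_aE_{b\bar c}\,.
\]
By \eqref{DK}, its trace over $b,c$ is \eqref{Ups}. Its other components are \eqref{de}--\eqref{om2}, because $(DE)(Z_1,\bar Z_1)=\dd\eps$, $(DE)(Z_1,\bar Z_2)=2\eps\omega^2_1$ and $(DE)(Z_2,\bar Z_1)=-2\eps\omega^1_2$. Finally, \eqref{dw} is \eqref{B1} on $(Z_c,\bar Z_1,\bar Z_2,Z_1,Z_2)$.
\end{proof}

\subsection{Weight zero}
The following is proved in appendix \ref{sec-app}. It requires no assumption on $A$, $T$ or $j$.
\begin{lem}\label{lem-w0}
We have
\begin{gather}
wt=2E\cdot\nu\,,\qquad W\nu=2tE-E\times\sigma\,,\qquad W\sigma=w\sigma+3E\times\nu\,,\label{alg}\\
\dot w=-2\vartheta w+4E\cdot\sigma\,,\qquad\dot E=-4\vartheta E+2w\sigma+4E\times\nu\,,\label{evo}
\end{gather}
and, for $B\in\Lambda$,
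\begin{equation}\label{evoW}
\dot WB=-2\vartheta WB+W(\nu\times B)-\nu\times WB+3(\sigma\cdot B)E+3(E\cdot B)\sigma-2(E\cdot\sigma)B\,.
\end{equation}
\end{lem}
When $\eps\ne0$, the off-diagonal part of the equation for $\dot E$ is
\begin{equation}\label{z}
\omega^1_2(u)=-z\,,\qquad z:=(x-1)p+(x+1)\bar q\,.
\end{equation}

\section{Differential geometry of algebraically special Einstein metrics}\label{sec-geo}
We keep the assumptions of sections \ref{sec-tor} and \ref{sec-bia}. A $2$-form $h$ is a \emph{closed conformal Killing--Yano form} if $\nabla_Uh=U^\flat\wedge\zeta$ for some $1$-form $\zeta$ and all vectors $U$.

\subsection{The Goldberg--Sachs theorem}
\begin{thm}\label{thm-GS}
Let the Weyl tensor of a Riemannian Einstein five-manifold be algebraically special along a smooth spinor field. On any open set where it is nowhere of half-flat or Schwarzschild type, $\mcN$ is integrable and co-integrable.
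\end{thm}
\begin{proof}
Suppose not. By Lemma \ref{lem-w2}, there is an open set on which $v=w=2\eps\neq0$, $\psi_1=0$, $\psi_0\ne0$, and $T_{21}$ is the only non-zero component of $T$. By \eqref{Ups}, $\beta=-\bar\alpha_2\theta^1$. Modulo $\theta^1$, equation \eqref{S2} is therefore
\[
\bar\alpha_2(\omega^1_2\wedge\theta^2+\pi^1\wedge\eta)\equiv\pi^1\wedge\pi^2\,.
\]
Neither $\pi^1$ nor $\pi^2$ involves $\bar\theta^1$, so $\alpha_2\,\omega^2_1(Z_1)=0$. By \eqref{om1}, $\alpha_2=0$ and hence $\beta=0$.

Now \eqref{S2} reads $\pi^1\wedge\pi^2=(\eps-\kappa)\theta^1\wedge\theta^2$. Since $\pi^1$ involves $\bar\theta^2$ and $\pi^2$ does not, we get $\pi^2=0$ and $\eps=\kappa$. Then \eqref{S1} gives $\omega^2_1=\phi\,\pi^1$ for some function $\phi$. Evaluating on $u$ and using \eqref{z} gives $\phi\bar\alpha_1=0$. Evaluating on $\bar Z_2$ and using \eqref{om2} gives $2\eps\phi\bar T_{21}=\psi_0\bar\alpha_1$. Hence $\phi=0$, and \eqref{S3} forces $\psi_0=0$, a contradiction.
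\end{proof}

\begin{rem}
Neither exception can be dropped. In half-flat type $J$ may be any unit section of $\wedge^+H$, and in Schwarzschild type $u$ may be any unit section of $P^\perp$. For these types one can only ask for the existence of a good spinor, and Corollary \ref{cor-GS} provides one.
\end{rem}

\subsection{The degenerate cases}
\begin{prop}\label{prop-S}
If $C$ is of Schwarzschild type, then locally $g=g_2+f^2g_3$, where $f$ is a function on the surface and $g_3$ has constant curvature. The form $f\,\mathrm{vol}_{g_2}$ is closed conformal Killing--Yano.
\end{prop}
\begin{proof}
We may assume $x=1$. Take orthonormal coframes $e^i$ of $P^\perp$ and $e^\mu$ of $P$, with connection forms $\Gamma$. The $(ij)$ and $(i\mu)$ entries of the Bianchi identity are
\begin{align*}
\dd\eps\wedge e^i\wedge e^j-2\eps\,(\Gamma^i_\mu\wedge e^\mu\wedge e^j-\Gamma^j_\mu\wedge e^\mu\wedge e^i)&=0\,,\\
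(4\eps\,\Gamma^i_\rho\wedge e^\rho-\dd\eps\wedge e^i)\wedge e^\mu+2\eps\,\Gamma^\mu_j\wedge e^i\wedge e^j&=0\,.
\end{align*}
Since $P^\perp$ has rank three, the first equation shows that $\eps$ is constant along $P^\perp$ and that $4\eps\,\Gamma^i_\mu\wedge e^\mu=\dd\eps\wedge e^i$. The second then shows that $\Gamma^i_\mu$ vanishes on $P$. Thus $\Gamma^i_\mu=(e_\mu\log f)e^i$ with $f=|\eps|^{-1/4}$, and $g$ is a warped product. Its fibre is Einstein, and so has constant curvature. The last claim is immediate from the formula for $\Gamma^i_\mu$.
\end{proof}

\begin{prop}\label{prop-E0}
If $E=0$ and $C\ne0$, then locally $g$ is either Sasaki--Einstein up to scale, or of the form $\dd r^2+f(r)^2g_4$ with $g_4$ an Einstein metric whose $W^+$ has a repeated eigenvalue.
\end{prop}
\begin{proof}
We first show that $\alpha=0$ and that $\Sigma$ lies in $\R\oplus\wedge^+H$ or in $\R\oplus\wedge^-H$.

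If $w\ne0$, then $T=0$ by Lemma \ref{lem-w2}, $\alpha=0$ by \eqref{Ups}, and $t=\sigma=0$ by Lemma \ref{lem-w0}. Hence $\Sigma\in\R\oplus\wedge^-H$.

Let $w=0$. By \eqref{B4}, $\alpha$ annihilates the non-zero anti-self-dual Weyl tensor $K$, so $\alpha=0$. Now $\End H=(\R\oplus\wedge^+H)\otimes(\R\oplus\wedge^-H)$, and $C$ is special for every unit $J\in\wedge^+H$. Applying \eqref{alg} to each of them gives
\[
\Sigma\in(\R\oplus\wedge^+H)\otimes(\R\oplus\ii\ker W)\,.
\]
Suppose $\ker W\ne0$ on an open set. It is then a line, which we may take to be spanned by $\tau_3$. Thus $v=\psi_1=0$ and $\psi_0\ne0$. Since $\Sigma$ commutes with $\ii\tau_3$, both $\pi^1$ and $\bar\pi^2$ lie in the ideal $\mathcal I$ generated by $\theta^1$ and $\bar\theta^2$. The only non-zero Weyl curvature forms are $-\psi_0\theta^1\wedge\bar\theta^2$ and its conjugate, so the diagonal entry of the Bianchi identity is
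\[
\psi_0\,\omega^1_2\wedge\theta^1\wedge\bar\theta^2=\bar\psi_0\,\omega^2_1\wedge\theta^2\wedge\bar\theta^1\,.
\]
The two sides have no monomial in common, whence $\omega^1_2\in\mathcal I$. By \eqref{S0}, $\dd\mathcal I\subset\mathcal I$. Reducing \eqref{S3} modulo $\mathcal I$ gives $\psi_0=0$, a contradiction. So $\Sigma\in\R\oplus\wedge^+H$.

Write $\Sigma=\vartheta+F$ with $F$ skew. For horizontal $X,Y$ we have $R(X,Y)u=0$, that is, $(D_X\Sigma)Y=(D_Y\Sigma)X$. The algebra $\R\oplus\wedge^\pm H$ acts on $H$ by quaternion multiplication. A real linear map $\phi:\mathbb H\to\mathbb H$ with $\phi(X)Y=\phi(Y)X$ satisfies $\phi(1)(XY-YX)=0$, and so vanishes. Hence $D_X\Sigma=0$.

If $F=0$, then $\eta=\dd r$ and $\vartheta=f'/f$ for a function $f(r)$. So $g=\dd r^2+f^2g_4$, where $g_4$ is Einstein with Weyl tensor proportional to $K$.

If $F\neq0$, then $\eta\wedge\dd\eta\ne0$, so functions constant along $H$ are constant. This applies to $\vartheta$ and $|F|$. Equation \eqref{Ric} gives $\dot F=-2\vartheta F$ and $\dot\vartheta+\vartheta^2+F^2+\kappa=0$, whence $\vartheta=0$ and $F^2=-\kappa$. Thus $\kappa>0$, and $u$ is a unit Killing field annihilating $C$. This says that $\kappa g$ is Sasakian.
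\end{proof}

\subsection{The non-degenerate cases}
Throughout this subsection $\eps\ne0$ and $C$ is nowhere of Schwarzschild type. By Theorem \ref{thm-GS}, $A=T=j=0$. Equation \eqref{Ups} reads $2\Ups'=(1-x\tau_3)\alpha'$.

\begin{prop}\label{prop-key}
We have
\begin{equation}\label{key}
(vw-4\eps^2)\alpha_1^2+2w\psi_0\alpha_2^2=0\,,\quad(vw-4\eps^2)\alpha_2^2+2w\bar\psi_0\alpha_1^2=0\,,\quad w(\bar\psi_1\alpha_1^2+\psi_1\alpha_2^2)=0\,.
\end{equation}
\end{prop}
\begin{proof}
By \eqref{Ups}, $E(Z,2\Ups-\alpha)+\frac w2\ip\alpha Z=0$ for all $Z\in\mcN$. Differentiate along $Z_a$, noting that $D_{Z_a}$ preserves $\mcN$, and put $Z=Z_1$. By Lemma \ref{lem-hol},
\[
-x\alpha_1Z_a\eps+2\eps x\,\alpha_2\,\omega^2_1(Z_a)+\eps(2\Ups_a\Ups_1-\alpha_a\alpha_1)+\tfrac12\alpha_1Z_aw+\tfrac w2\alpha_a\alpha_1=0\,.
\]
Now substitute from Lemma \ref{lem-w1}. The choices $a=1$ and $a=2$ give the first and third equations. Exchanging $Z_1$ and $Z_2$ gives the second.
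\end{proof}

\begin{prop}\label{prop-acc}
If $\alpha\ne0$, then $C$ is of Kerr type.
\end{prop}
\begin{proof}
By \eqref{key}, $w\ne0$. If $|\alpha_1|\ne|\alpha_2|$, taking moduli in \eqref{key} gives $vw=4\eps^2$ and $\psi_0=\psi_1=0$. It remains to exclude an open set on which $|\alpha_1|=|\alpha_2|$ and $\Psi:=W-W^\circ\ne0$.

Choose the frame with $\alpha_1=\alpha_2=c>0$, so that $\tau_1\alpha'=\alpha'$. Then \eqref{key} says that $\psi_0=\eps/x-v/2$ and $\psi_1+\bar\psi_1=0$. Equivalently,
\begin{equation}\label{eig}
W\tau_1=\lambda\tau_1\,,\qquad\lambda:=-\eps/x\,.
\end{equation}
So $\Psi\tau_1=0$. Being symmetric, tracefree and non-zero, $\Psi$ is invertible on $\tau_1^\perp$ and satisfies $\Psi(\tau_1\times B)=-\tau_1\times\Psi B$.

\emph{Step 1: $S=0$.} Put $m:=1/x-x$. Equations \eqref{alg} say that, for some real function $y$,
\begin{gather*}
\nu_3=xt\,,\qquad\nu_1=-x\sigma_2\,,\qquad\sigma_1=3xy\,,\qquad\nu_2=(1+2x^2)y\,,\\
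\Psi\nu=\eps my\,\tau_2\,,\qquad\Psi\sigma=\eps m(\sigma_2\tau_2-2\sigma_3\tau_3)\,.
\end{gather*}
Equations \eqref{evo} then give
\[
\dot\eps=4\eps(x\sigma_3-\vartheta)\,,\qquad\dot x=2x\vartheta+(2-4x^2)\sigma_3\,,\qquad\dot\tau_3=4(x^2-1)y\,\tau_1\,.
\]
Differentiate \eqref{eig} along $u$ by means of \eqref{evoW}, and put $\chi:=\dot\tau_1+\nu\times\tau_1\in\tau_1^\perp$. We obtain
\[
\dot\lambda=-2\vartheta\lambda-2\eps\sigma_3\,,\qquad(W-\lambda)\chi=-3\eps\sigma_1\tau_3\,.
\]
The first equation is equivalent to $2x\vartheta=(3x^2-1)\sigma_3$, so that $\dot x=(1-x^2)\sigma_3$. For the second, note that $\chi_3=-\tau_1\cdot\dot\tau_3-\nu_2=(3-6x^2)y$ and $(W^\circ-\lambda)\chi=\frac{3\eps}x\chi_3\tau_3$. Therefore
\[
\Psi\chi=-9\eps my\,\tau_3=9\,\Psi(\tau_1\times\nu)\,,
\]
and $\chi=9\,\tau_1\times\nu$. The third component reads $(3-6x^2)y=9(1+2x^2)y$, so $y=0$. It follows that $\nu_2=\nu_3=t=\sigma_1=0$ and $\dot\tau_1=\dot\tau_3=0$.

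If $m=0$, then $\Psi\sigma=0$, and so $\sigma=0$. Let $m\neq0$. As $\dot\tau_1=0$, we have $\dot\alpha'=\mu\alpha'$ for some function $\mu$. The last equation of Lemma \ref{lem-hol} becomes
\[
\mu\alpha'-(x\mu+\dot x)\tau_3\alpha'=\tilde S(1+x\tau_3)\alpha'=(\vartheta-x\sigma_3)\alpha'+\left(x\vartheta-\sigma_3+\ii(1-x^2)\sigma_2\right)\tau_3\alpha'\,.
\]
Eliminating $\mu$, $\vartheta$ and $\dot x$ leaves $(1-x^2)(\sigma_3-\ii\sigma_2)=0$, so again $\sigma=0$. In both cases $\vartheta=\nu_1=0$ follows, and $S=0$.

\emph{Step 2.} Now \eqref{Ric} reads $D_X\alpha=\ip\alpha X\alpha+(\kappa+E)X$. We differentiate the identity $E(\alpha,\alpha)=0$. By \eqref{DK}, \eqref{om1} and \eqref{om2},
\[
(D_{Z_a}E)(\alpha,\alpha)=2c^3\eps\,(x+1/x\pm2)\,,\qquad2E(\alpha,D_{Z_a}\alpha)=2c\eps\,(\eps\pm\kappa)\,,
\]
with the upper sign for $a=1$ and the lower sign for $a=2$. The sum of these two expressions vanishes for both signs, so $2c^2=-\kappa$. Thus $|\alpha|^2=4c^2=-2\kappa$ is constant. But then
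\[
0=\ip{D_\alpha\alpha}\alpha=|\alpha|^2(|\alpha|^2+\kappa)=\tfrac12|\alpha|^4\,,
\]
which is absurd.
\end{proof}

\begin{prop}\label{prop-geod}
If $\alpha=0$, then either $C$ is of Kerr type, or locally $g=\dd r^2+f_1(r)^2g_2+f_2(r)^2g_2'$, where $g_2$ and $g_2'$ are surface metrics of constant curvature.
\end{prop}
\begin{proof}
By Lemma \ref{lem-w1} and \eqref{z}, $\beta=0$, $\omega^1_2=-z\eta$, and $\eps,w$ are constant along $H$.

Suppose first that $S=S^*$, so that $\eta=\dd r$. By \eqref{alg}, $E\times\sigma=0$, so $p=q=z=0$. Then \eqref{S1} shows that the real functions $s_1,s_2$ depend only on $r$. Writing $s_a=f_a'/f_a$, we see from \eqref{S0} that $g$ is doubly warped. The Einstein equation makes the curvatures of the two surfaces constant.

Suppose now that $S\ne S^*$. Then $\eta\wedge\dd\eta\ne0$, so $\eps$ and $w$ are constant. Lemma \ref{lem-w0} gives $\vartheta=x\sigma_3$, $\sigma_3=x\vartheta$ and $\nu_3=xt$. Hence
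\[
(x^2-1)\sigma_3=0\,,\qquad s_1=(x+1)(\sigma_3+\ii t)\,,\qquad\bar s_2=(x-1)(\sigma_3+\ii t)\,.
\]
The horizontal part of \eqref{S3} is
\begin{equation}\label{S3h}
-z(S-S^*)^d_c\,\theta^c\wedge\bar\theta^d-\pi^1\wedge\bar\pi^2=\kappa\,\theta^1\wedge\bar\theta^2-K_{c\bar d2\bar1}\,\theta^c\wedge\bar\theta^d\,.
\end{equation}
Its trace is $4\ii tz+s_1\bar q+p\bar s_2=0$, that is, $(\sigma_3+5\ii t)z=0$. Also, \eqref{Ric} reads $\dot S=-S^2-\kappa-E$.

\emph{The case $z\ne0$.} Here $s_1=s_2=0$. The diagonal entries of the equation for $\dot S$ give $pq=-\kappa$ and $zq+p\bar z=\eps$, and \eqref{S2} then gives $x\eps=-2pq$. At a given point we may rotate $Z_2$ so that $p$ and $q$ are real. Adding the coefficients of $\theta^1\wedge\bar\theta^2$ and $\theta^2\wedge\bar\theta^1$ in \eqref{S3h} yields $v/2+\bar\psi_0=0$, so $W_{11}=0$. Since $\sigma=\frac{p+q}2\tau_1$ and $\nu=\frac{p-q}2\tau_2$, the last equation of \eqref{alg} gives $2x(p+q)=3(p-q)$. Hence $z=\frac12(p-q)$, and
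\[
-2pq=x\eps=xz(p+q)=\tfrac34(p-q)^2\,.
\]
So $3p^2+2pq+3q^2=0$ and $p=q=0$, contradicting $z\ne0$.

\emph{The case $z=0$.} If $x=1$, then $\pi^2=0$. Equations \eqref{S2} and \eqref{S3h} then give $v=w=2\kappa$ and $\psi_0=\psi_1=0$, which is Schwarzschild type. The case $x=-1$ is symmetric. So $x^2\neq1$, and $s_1=\ii t(1+x)$, $s_2=\ii t(1-x)$. In a frame parallel along $u$,
\[
\dot s_1-\dot s_2=4xt^2-2\eps\,,\qquad\dot p=-2\ii tp\,,\qquad\dot q=-2\ii tq\,.
\]
The real part of the first equation gives $2xt^2=\eps$, so $xt\ne0$. Then $z=\dot z=0$ forces $p=q=0$. Finally, \eqref{S3h} gives $\psi_0=\psi_1=0$, and \eqref{alg} gives $vw=4\eps^2$.
\end{proof}

\begin{prop}\label{prop-CKY}
Suppose $C$ is of Kerr type. Put $\varrho:=|\eps x^2|^{-1/4}$, $x_1:=(1-x)\varrho$ and $x_2:=(1+x)\varrho$. Then
\[
h:=\ii x_1\,\theta^1\wedge\bar\theta^1+\ii x_2\,\theta^2\wedge\bar\theta^2
\]
is a closed conformal Killing--Yano form.
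\end{prop}
\begin{proof}
As $W=W^\circ$ and $x^2\neq1$, equations \eqref{alg} give $\sigma=0$ and $\nu=xt\tau_3$. By Lemma \ref{lem-w0}, $\dot v=-2\vartheta v$, $\dot w=-2\vartheta w$ and $\dot E=-4\vartheta E$. Since $vw=4\eps^2$, we get $\vartheta=0$. Thus $S=\ii t(1+x\tau_3)$ and $D_uh=0$.

Lemma \ref{lem-w1} gives $Z_a\log\varrho=-\Ups_a$, $Z_1x=\frac12(1-x^2)\alpha_1$ and $Z_2x=-\frac12(1-x^2)\alpha_2$. Therefore, with no summation in the rest of this proof, $Z_ax_b=-\delta_{ab}x_b\alpha_b$. Define a real $1$-form $\zeta$ by
\[
\zeta(Z_b)=\ii x_b\alpha_b\,,\qquad\zeta(u)=-t\varrho(1-x^2)\,.
\]
The derivatives of $x_b$, together with \eqref{om1} and \eqref{om2}, give $(\nabla_{Z_a}h)(Z_b,\bar Z_c)=-\delta_{ac}\zeta(Z_b)$. By \eqref{torsion} and \eqref{Ups},
\begin{align*}
(\nabla h)(Z_1,Z_2)&=-2\ii\varrho\bar\beta=\zeta(Z_2)\bar\theta^1-\zeta(Z_1)\bar\theta^2\,,\\
(\nabla h)(u,Z_b)&=\ii x_b\bar\pi^b=\zeta(Z_b)\eta-\zeta(u)\bar\theta^b\,.
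\end{align*}
These equations and their conjugates say that $\nabla_Uh=U^\flat\wedge\zeta$.
\end{proof}

\subsection{The local classification}
\begin{thm}\label{thm-main}
A Riemannian Einstein five-manifold $(\mcM,g)$ is algebraically special if and only if each point of a dense open set has a neighbourhood on which one of the following holds:
\begin{itemize}
\item[(I)] $g$ admits a non-zero closed conformal Killing--Yano $2$-form;
\item[(II)] $g=\dd r^2+f(r)^2g_4$, where $g_4$ is Einstein and its $W^+$ has a repeated eigenvalue;
\item[(III)] $g=\dd r^2+f_1(r)^2g_2+f_2(r)^2g_2'$, where $g_2$ and $g_2'$ are surface metrics of constant curvature.
\end{itemize}
\end{thm}
\begin{proof}
Let $g$ be algebraically special. Einstein metrics are real-analytic \cite{DK}, so the solutions of \eqref{special} form a closed analytic subset of the bundle of null $2$-planes. Stratifying it and applying Sard's theorem, we find smooth local solutions over a dense open set.

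If $C=0$, then (III) holds. If $E=0$ and $C\neq0$, apply Proposition \ref{prop-E0}; in the Sasakian case $\dd\eta$ is closed conformal Killing--Yano. Schwarzschild type is covered by Proposition \ref{prop-S}. In the remaining case, Propositions \ref{prop-acc} and \ref{prop-geod} give (III) or Kerr type, and Kerr type gives (I) by Proposition \ref{prop-CKY}.

For the converse, the special Weyl tensors form a closed set, so it suffices to work on a dense set. In case (II), $C$ is a multiple of the Weyl tensor of $g_4$. In case (III), it is invariant under the rotations of both surfaces.

In case (I), view $h$ as an endomorphism and work where $h\neq0$. Differentiating $\nabla_Uh=U^\flat\wedge\zeta$ shows that, for some bilinear form $F$,
\begin{multline}\label{int}
C(U_1,U_2,hU_3,U_4)+C(U_1,U_2,U_3,hU_4)\\
=\ip{U_1}{U_3}F(U_2,U_4)+\ip{U_2}{U_4}F(U_1,U_3)-\ip{U_1}{U_4}F(U_2,U_3)-\ip{U_2}{U_3}F(U_1,U_4)\,.
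\end{multline}
A contraction shows that $F$ is a constant multiple of the $2$-form $C(h)$. The right side of \eqref{int} therefore changes sign when the two pairs of arguments are exchanged. Hence $h$ annihilates $C$, and so commutes with $F$.

Let $0,\pm\ii x_1,\pm\ii x_2$ be the eigenvalues of $h$. If $x_1^2=x_2^2$, then $h$ is a multiple of some $J$, and we are done. Otherwise we show that $C$ is invariant under a maximal torus whose Lie algebra contains $h$ and $F$. In a basis of weight vectors, \eqref{int} settles every component in which one pair of arguments has non-zero total $h$-eigenvalue. If $x_1x_2\ne0$, the other components have weight zero for the torus. If $h$ has rank two, they are given by $C(h)$ and by $C|_{\ker h}$. The latter is a three-dimensional curvature tensor, so it is determined by the former components because $C$ is tracefree.
\end{proof}

\begin{exa}\label{exa}
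The Einstein metrics of class (I) were determined by Houri, Oota and Yasui \cite{HOY}, and are known as the generalised Kerr--NUT--(A)dS metrics. If both $x_1$ and $x_2$ are non-constant, one has the metrics of \cite{CLP},
\begin{multline*}
g=\frac{\dd x_1^2}{Q_1}+\frac{\dd x_2^2}{Q_2}+Q_1(\dd\phi_0+x_2^2\dd\phi_1)^2+Q_2(\dd\phi_0+x_1^2\dd\phi_1)^2\\
+\frac1{x_1^2x_2^2}\left(\ell\,\dd\phi_0+\ell(x_1^2+x_2^2)\dd\phi_1+x_1^2x_2^2\dd\phi_2\right)^2,
\end{multline*}
where $Q_1=X_1/(x_2^2-x_1^2)$, $Q_2=X_2/(x_1^2-x_2^2)$ and $X_a=\kappa x_a^4+cx_a^2+b_a-\ell^2/x_a^2$. For $\kappa\neq0$, the other possibilities are:
\begin{itemize}
\item cohomogeneity-one metrics fibred over a surface of constant curvature;
\item the metrics of Proposition \ref{prop-S};
\item circle bundles over a product of two surfaces of constant curvature;
\item Sasaki--Einstein metrics.
\end{itemize}
Apart from the last, all of these have a three-dimensional abelian algebra of local Killing fields.
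\end{exa}

\begin{cor}\label{cor-GS}
Near each point of a dense open set, an algebraically special Einstein five-manifold has a spinor field along which $C$ is special and whose null structure is integrable and co-integrable.
\end{cor}
\begin{proof}
The conformally flat case is clear. By Theorem \ref{thm-GS}, only the two exceptional types remain. In half-flat type, Proposition \ref{prop-E0} gives either a Sasakian structure with $F\in\wedge^+H$, or a warped product with $W^+(g_4)=0$. Take the Sasakian CR structure in the first case, and a local Hermitian structure of $g_4$ \cite{AHS} in the second. In Schwarzschild type, write $g_3=\dd r^2+f_0(r)^2g_2'$, and let $\mcN$ be spanned by the $(1,0)$-vectors of $g_2$ and $g_2'$.
\end{proof}

\subsection{Application to closed manifolds}
\begin{thm}\label{thm-closed}
Let $g$ be an algebraically special Einstein metric on a closed simply connected five-manifold $\mcM$. Then $\kappa>0$, and one of the following holds:
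\begin{itemize}
\item $g$ is Sasaki--Einstein up to scale;
\item $g$ is locally a generalised Kerr--NUT--de Sitter metric, and admits an effective isometric action of $T^3$;
\item $\mathrm{SU}(2)\times\mathrm{SU}(2)$ acts isometrically with principal orbit $S^2\times S^2$, and $\mcM$ is $S^5$ or $S^2\times S^3$.
\end{itemize}
In particular, if $H_2(\mcM,\mathbb Z)$ has torsion, an Einstein metric on $\mcM$ is algebraically special if and only if it is Sasaki--Einstein up to scale.
\end{thm}
\begin{proof}
Local Killing fields extend to all of $\mcM$, because $g$ is analytic and $\mcM$ is simply connected \cite{Nom}. The same holds for local parallel sections of any analytic connection. This covers closed conformal Killing--Yano forms, since $\nabla\zeta$ is determined by $h$ through \eqref{int}. It also covers solutions of $\nabla^2\phi=(c-\kappa\phi)g$ with $c$ constant. We apply Theorem \ref{thm-main} on one open set.

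In case (II), a primitive of $f$ is a non-constant solution $\phi$ of this equation. The maximum principle gives $\kappa>0$, and Obata's theorem \cite{Oba} shows that $g$ is round.

In case (III), the isometry algebras of both surfaces embed in the Lie algebra of the compact isometry group. So both surfaces have positive curvature, and $\kappa>0$ by Bochner's theorem. The group $\mathrm{SU}(2)\times\mathrm{SU}(2)$ acts with cohomogeneity one, and its principal isotropy group has identity component $T^2$. As $\mcM$ is simply connected, there are two singular orbits, at each of which one of the two spheres collapses. This gives $S^5$ or $S^2\times S^3$.

In case (I), $\zeta$ is Killing, since $F$ in \eqref{int} is skew. If $\kappa\le0$, Bochner's theorem gives $\zeta=0$, so $h$ is parallel. Then $\mcM$ splits off a closed simply connected factor of dimension one or two, which is impossible for $\kappa\le0$. So $\kappa>0$. By Example \ref{exa}, either the Reeb field of a local Sasakian structure extends to a global one, or the isometry group has rank at least three.

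Finally, a closed simply connected five-manifold with an effective $T^3$-action is $S^5$ or a connected sum of $S^3$-bundles over $S^2$ \cite{Oh}. Its second homology is therefore torsion-free.
\end{proof}

\subsection{Relation to earlier Goldberg--Sachs theorems}\label{sec-rel}
Reading the Bianchi identity as a linear system for the intrinsic torsion is the method of \cite{TC11,TC12}, where genericity serves to make the system injective. The results above show that the Weyl tensor of a special Riemannian Einstein five-metric is always degenerate in some further way: either $E=0$, or $C$ is invariant under a maximal torus. The degenerate cases thus make up the whole problem. Theorem \ref{thm-GS} and Corollary \ref{cor-GS} settle the conjecture of \cite{TC17} for Riemannian five-manifolds, with a stronger conclusion, once the spinor is allowed to be chosen in the two exceptional types.

Mason and Taghavi-Chabert \cite{MT} showed that a closed conformal Killing--Yano form with distinct eigenvalues produces integrable null structures and a special Weyl tensor. The converse part of Theorem \ref{thm-main} adapts their argument, and Proposition \ref{prop-CKY} goes in the opposite direction.

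In Lorentzian signature, the closest results classify five-dimensional Einstein metrics with a multiple Weyl aligned null direction \cite{OPPR,BGR1,BGR2,Wyl}; see \cite{KO} for dimension six under further hypotheses. That condition refers to a null line rather than a null $2$-plane. Its Riemannian analogue is invariance of $C$ under the rotations of a single plane, which fails for a general Sasaki--Einstein metric.

\appendix
\section{The Bianchi identity in weight zero}\label{sec-app}
We prove Lemma \ref{lem-w0}. For reasons of weight, $T$ and $j$ do not enter the components considered. Define $\mathsf K\in\End(\mcN\otimes\mcN)$ by $K(X,\bar Y,Z,\bar V)=\ip{\mathsf K(X\otimes Z)}{\bar Y\otimes\bar V}$. Identify $B\in\End\mcN$ with $BZ_1\otimes Z_2-BZ_2\otimes Z_1$. Then $B_1\otimes B_2$ acts by $B\mapsto B_1B\tilde B_2$, and the exchange of the factors acts by $B\mapsto-\tilde B$. Letting $W$ annihilate scalars, \eqref{K} becomes
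\[
\mathsf KB=WB-\tfrac w2B+\tfrac12[E,B]\,.
\]

Equation \eqref{B2} with $X,Y\in\mcN$ and $\bar Z,\bar V\in\bar\mcN$ says that
\[
K(SX,\bar V,Y,\bar Z)+\ip{(S-S^*)X}{\bar Z}E(Y,\bar V)-\tfrac w2\ip{S^*X}{\bar Z}\ip Y{\bar V}
\]
is symmetric in $X$ and $Y$. Equivalently, $\mathsf KS-E(\tilde S-\tilde S^*)+\frac w2\tilde S^*=0$. This expands to
\[
\ii(2E\cdot\nu-wt)+(W\sigma-w\sigma-3E\times\nu)+\ii(W\nu-2tE+E\times\sigma)=0\,,
\]
which is \eqref{alg}.

Equation \eqref{B3} on $(\mcN,\bar\mcN,\mcN,\bar\mcN)$ reads
\[
\dot{\mathsf K}B=-\mathsf K(SB)-S^*\mathsf KB+E\tilde B\tilde S+S^*\tilde B\tilde E\,.
\]
Take $B\in\Lambda$ and keep the tracefree part. Write $\hat\nu B=\nu\times B$, and similarly for other vectors. Put $W':=W-\frac w2$, so that $\mathsf K=W'+\ii\hat E$ on $\Lambda$. The real and imaginary parts are
\begin{align*}
\dot W'&=-2\vartheta W'+[W',\hat\nu]+\hat E\hat\sigma+\hat\sigma\hat E+2(E\otimes\sigma+\sigma\otimes E-E\cdot\sigma)\,,\\
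\hat{\dot E}&=-4\vartheta\hat E-(W'\hat\sigma+\hat\sigma W')+[\hat E,\hat\nu]\,.
\end{align*}
Since $\hat E\hat\sigma+\hat\sigma\hat E=E\otimes\sigma+\sigma\otimes E-2E\cdot\sigma$, the trace of the first equation is the formula for $\dot w$, and its tracefree part is \eqref{evoW}. Since $W'\hat\sigma+\hat\sigma W'$ is the cross product with $(\tr W'-W')\sigma=-(w+W)\sigma$, the second equation gives
\[
\dot E=-4\vartheta E+(w+W)\sigma+E\times\nu\,.
\]
Eliminating $W\sigma$ by \eqref{alg} completes the proof of \eqref{evo}.

\end{document}
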